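\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\rb}{\overline{r}}
\newcommand{\zb}{\overline{\zeta}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}

\begin{document}

\begin{center}
{\Large{\bf Higher level tau functions and the KKR bijection}}
\vspace{3mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

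\begin{quotation}
{\small A}{\tiny BSTRACT:}
{\small
We attach an ultradiscrete tau function on rigged configurations to every
integrable highest weight module of a simply laced affine Lie algebra.
For arbitrary tensor products of Kirillov-Reshetikhin crystals of type
$A^{(1)}_n$ and $D^{(1)}_n$, these functions equal the generalized energies
of the initial segments of a path. This gives a piecewise linear formula for
the weight of each tensor factor under the Kerov-Kirillov-Reshetikhin
bijection, in all nonexceptional affine types. At level one we recover the
tau functions of Kuniba, Sakamoto and Yamada, and we prove their conjecture
for $D^{(1)}_n$.}
\end{quotation}

\section{Introduction}\label{sec:intro}

Rigged configurations and highest paths are the combinatorial remnants of two
methods for solving a lattice model, the Bethe ansatz and the corner transfer
matrix. They are matched by the bijection of Kerov, Kirillov and Reshetikhin
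(KKR) \cite{KKR,KR}, which is also the inverse scattering transform of the
box-ball system \cite{KOSTY}. The bijection is defined by a recursive removal
of boxes, so it is natural to ask for a formula.

Kuniba, Sakamoto and Yamada found one for tensor products of the row crystals
$B^{1,s}$ of type $A^{(1)}_n$ \cite[Theorems 2.1 and 6.12]{KSY1}.
If $S$ is the rigged configuration of $p_1\ot\cdots\ot p_L$, they showed that
the $d$th energy of the initial segment $p_1\ot\cdots\ot p_k$ is
\begin{equation}\label{eq:old}
\max_{T\subseteq S}\{-c_k(T)-|T^{(d)}|\},
\end{equation}
where $c_k$ is the charge computed with the first $k$ factors and $|T^{(d)}|$
is the number of boxes of color $d$ in $T$. Differences of these numbers give
the weight of $p_k$. Their proof ultradiscretizes the KP hierarchy and
proceeds by induction on the rank.

The bijection itself is now known for all Kirillov-Reshetikhin (KR) crystals
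of all nonexceptional types \cite{KSS,OSSS,OSS}, and in some exceptional cases
\cite{Scr}. The map from paths to rigged configurations has been studied
through local energies \cite{Sak} and loop Schur functions \cite{LPS}.
The formula \eqref{eq:old} remains in use \cite{IMSS}, but as far as we know
it has been proved only for rows of type $A^{(1)}_n$. For rows of type
$D^{(1)}_n$, the authors of \cite{KSY1} conjectured the values of
\eqref{eq:old} at the five nodes $d=0,1,2,n-1,n$ \cite[Conjecture 5.3]{KSY2},
and asked for formulas for the other generalized energies. We have found no
proof of the conjecture in the literature. At $d=2$ it predicts a correction
term, so \eqref{eq:old} is not the right function at every node.

In this paper we find the right function. For a dominant affine weight
$\Lambda$ of level $N$ and classical part $\Lb$, we tropicalize the vector
\[
\exp\bigl(c_ME_{a_M}(z_M)\bigr)\cdots\exp\bigl(c_1E_{a_1}(z_1)\bigr)v_\Lambda ,
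\]
which has one current $E_a(z)$ for each string of $S$. The result is a convex
piecewise linear function $\tau_\Lambda$. Our main result, Theorem
\ref{th:main}, reads
\[
\tau_\Lambda(S;\la_{[k]})=N\,\E(p_{[k]})-(\Lb,\beta(p_{[k]})).
\]
Here $\la_{[k]}$ lists the first $k$ factors, $\E(p_{[k]})$ is the energy of
the initial segment, and $\beta(p_{[k]})$ is the maximal possible weight minus
its weight. For $N=1$ the function $\tau_\Lambda$ reduces to \eqref{eq:old}.
In type $A^{(1)}_n$ all fundamental weights have level one, while in type
$D^{(1)}_n$ the nodes $2,\ldots,n-2$ require level two. The ranges compare as
follows.

\begin{center}
\vspace{2mm}
\begin{tabular}{c|c|c|c}
 & \cite{KSY1} & conjecture in \cite{KSY2} & this paper\\ \hline
type & $A^{(1)}_n$ & $D^{(1)}_n$ & all nonexceptional\\
tensor factors & rows & rows & all KR crystals\\
nodes & all & $0,1,2,n-1,n$ & all
\end{tabular}
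\vspace{2mm}
\end{center}

Like the formula of \cite{KSY1}, ours computes the weight of $p_k$. It
determines $p_k$ itself when the crystal has no weight multiplicities. We do
not obtain a closed formula that separates elements of equal weight.

The proof is independent of \cite{KSY1}. We decompose the KKR algorithm into
the operators $e^*_a$ of Salisbury and Scrimshaw \cite{SS}, who already
pointed out their resemblance to the algorithm. The new step is that these
operators preserve $\tau_\Lambda$, which follows from one residue identity.
Products of the currents $E_a(z)$ are familiar from \cite{LP,FS}, and the way
we index the terms of $\tau_\Lambda$ imitates the ${\bf i}$-trails of
Berenstein and Zelevinsky \cite{BZ}.

The paper is arranged as follows. Section \ref{sec:tau} defines
$\tau_\Lambda$ and states the main theorem. Section \ref{sec:eval} evaluates
$\tau_\Lambda$ in two situations. Section \ref{sec:inv} proves its invariance
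and deduces the main theorem. Section \ref{sec:D} proves the conjecture of
\cite{KSY2}. Section \ref{sec:sol} treats the initial value problem and the
other affine types, and Section \ref{sec:sum} is a summary. Appendix
\ref{app:kkr} recalls the KKR algorithm.

\section{Ultradiscrete tau function}\label{sec:tau}

\subsection{Preliminary}
Let $\geh$ be a simply laced simple Lie algebra of rank $n$, with simple roots
$\alpha_a$, simple root vectors $e_a$, fundamental weights $\varpi_a$ and root
lattice $Q$. We normalize $(\alpha_a,\alpha_b)=C_{ab}$, the Cartan matrix, and
write $a\sim b$ if $C_{ab}=-1$. Let $\theta$ be the highest root. Put
$\alpha_0=-\theta$ and $\varpi_0=0$, and define $N_d$ by $N_0=1$ and
$\sum_{d=0}^nN_d\alpha_d=0$. The fundamental weight $\Lambda_d$ of the
untwisted affinization $\widehat{\geh}$ has level $N_d$ and classical part
$\varpi_d$.

\subsection{Rigged configurations}
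A {\em string} is a triple $\sigma=(a_\sigma,\ell_\sigma,r_\sigma)$ consisting
of a color $1\le a_\sigma\le n$, a length $\ell_\sigma\in\Z_{\ge1}$ and a
rigging $r_\sigma\in\Z$. Sets of strings are finite and may have repetitions.
For such sets $T,T'$ put
\begin{gather*}
\beta_j(T)=\sum_{\sigma\in T,\ \ell_\sigma\ge j}\alpha_{a_\sigma},\qquad
\beta(T)=\sum_{j\ge1}\beta_j(T),\\
\langle T,T'\rangle=\sum_{j\ge1}(\beta_j(T),\beta_j(T'))
=\sum_{\sigma\in T,\,\rho\in T'}C_{a_\sigma a_\rho}\min(\ell_\sigma,\ell_\rho).
\end{gather*}
Thus $(\varpi_d,\beta(T))$ is the number $|T^{(d)}|$ in \eqref{eq:old}.

A {\em quantum space} is a finite formal sum $\la=\sum m_{a,s}[a,s]$ with
$m_{a,s}\in\Z$, $1\le a\le n$ and $s\in\Z_{\ge1}\cup\{\infty\}$. We set
$\la^{(a)}(y)=\sum_sm_{a,s}\min(s,y)$, and write $\la'\le\la$ if $\la-\la'$
has nonnegative coefficients. Given $\la$ and a set of strings $S$, define the
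phase and the corigging of $\sigma\in S$ and the charge of $T\subseteq S$ by
\begin{equation}\label{eq:defs}
\eta_\sigma=\la^{(a_\sigma)}(\ell_\sigma)-r_\sigma,\qquad
\rb_\sigma=\eta_\sigma-\langle\sigma,S\rangle,\qquad
c_\la(T)=\tfrac12\langle T,T\rangle-\sum_{\sigma\in T}\eta_\sigma .
\end{equation}
The sum $r_\sigma+\rb_\sigma$ is the usual vacancy number. A string is
{\em singular} if $\rb_\sigma=0$. We call $S$ {\em stable} for $\la$ if all
$\rb_\sigma\ge0$. A {\em rigged configuration} is a stable set with all
$r_\sigma\ge0$.

\subsection{Crystals}\label{subsec:crystals}
Let $\geh$ be of type $A_n$ or $D_n$ $(n\ge4)$. Let $B^{b,s}$ be the KR
crystal, and $u^{b,s}$ its element of weight $s\varpi_b$. Weights of crystal
elements are classical weights. We use Kashiwara's convention for tensor
products, as in \cite{KSY1,KSY2}; it is opposite to that of
\cite{OSSS,OSS,Scr}. For
\[
p=p_1\ot\cdots\ot p_L\in B^{b_1,s_1}\ot\cdots\ot B^{b_L,s_L}
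\]
and $0\le k\le L$ put
\[
p_{[k]}=p_1\ot\cdots\ot p_k,\qquad \la_{[k]}=\sum_{j\le k}[b_j,s_j],\qquad
\beta(p_{[k]})=\sum_{j\le k}(s_j\varpi_{b_j}-\wt p_j).
\]
We call $p$ a {\em highest path} if it is killed by the raising operators of
$\geh$. Its initial segments are then highest as well. Let $\E(p)\ge0$ be its
intrinsic energy, normalized to vanish on products of the $u^{b,s}$. This is
the statistic $D$ of \cite{OSSS}.

We use the following facts, proved in \cite{KSS} for $A^{(1)}_n$ and in
\cite{OSSS} for $D^{(1)}_n$.
\begin{itemize}
\item[(K1)] The KKR map $\Phi$, recalled in Appendix \ref{app:kkr}, is a
bijection from highest paths to rigged configurations for $\la_{[L]}$, and
$\beta(\Phi(p))=\beta(p)$.
\item[(K2)] If $S=\Phi(p)$, then
$\E(p)=\frac12\langle S,S\rangle+\sum_\sigma\rb_\sigma=-c_{\la_{[L]}}(S)$.
\item[(K3)] Reordering the factors of $p$ by the combinatorial $R$ does not
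change $\Phi(p)$.
\end{itemize}
The algorithm consults only colors, lengths and coriggings. As in
\cite[Lemma C.3]{KSY1}, this gives a fourth fact.
\begin{itemize}
\item[(K4)] $\Phi(u^{b,s}\ot p)$ is obtained from $\Phi(p)$ by adding
$\min(s,\ell_\sigma)$ to the rigging of each string $\sigma$ of color $b$.
The coriggings are unchanged.
\end{itemize}

\subsection{Trails}
Let $\geh$ again be any simply laced algebra. Let $\Lambda$ be a dominant
integral weight of $\widehat{\geh}$ of level $N\ge1$ and classical part $\Lb$.
Let $V$ be the integrable module generated by the highest weight vector
$v_\Lambda$. Write $e_a[m]=e_a\ot t^m$. We grade $V$ by nonnegative degrees, so
that $v_\Lambda$ has degree $0$ and $e_a[-m]$ raises the degree by $m$. Put
\[
E_a(z)=\sum_{m\in\Z}e_a[-m]z^m,\qquad E_a(z)^\nu=\sum_{m\in\Z}E^\nu_a[m]z^m .
\]
The powers are well defined on $V$ because the $e_a[m]$ commute for fixed $a$.
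Integrability implies $E_a(z)^{N+1}=0$ \cite{LP}.

Number the strings of $S$ as $\sigma_1,\ldots,\sigma_M$ so that
$\ell_1\ge\cdots\ge\ell_M$, where $a_i,\ell_i,\eta_i,\rb_i$ are the data of
$\sigma_i$. Put $\ell_{M+1}=0$.

\begin{definition}\label{def:tau}
A {\em trail} is a sequence of integer pairs $(\nu_i,m_i)_{i=1}^M$ with
$0\le\nu_i\le N$ and
\[
E^{\nu_M}_{a_M}[m_M]\cdots E^{\nu_1}_{a_1}[m_1]\,v_\Lambda\neq0 .
\]
Its {\em score} is $\sum_i(\nu_i\eta_i-m_i\ell_i)$. The ultradiscrete tau
function is
\begin{equation}\label{eq:tau}
\tau_\Lambda(S;\la)=\max_{\rm trails}\ \sum_{i=1}^M(\nu_i\eta_i-m_i\ell_i).
\end{equation}
\end{definition}

The set of trails depends only on $\Lambda$ and the word $a_1\cdots a_M$.
The partial sums $D_i=m_1+\cdots+m_i$ are degrees, hence nonnegative, and
\begin{equation}\label{eq:abel}
\sum_im_i\ell_i=\sum_iD_i(\ell_i-\ell_{i+1}).
\end{equation}
For each $(\nu_i)$, only the componentwise minimal vectors $(D_i)$ matter, and
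they are finite in number by Dickson's lemma. So \eqref{eq:tau} is the maximum
of a fixed finite list of linear forms. It makes sense for real $\eta_i$ and
real $\ell_1\ge\cdots\ge\ell_M\ge0$. Lemma \ref{le:order} shows that the
numbering of strings of equal length is immaterial. For $N=1$, Proposition
\ref{pr:one} gives
\begin{equation}\label{eq:one}
\tau_\Lambda(S;\la)=\max_{T\subseteq S}\{-c_\la(T)-(\Lb,\beta(T))\}.
\end{equation}

\subsection{Piecewise linear formula}

\begin{theorem}\label{th:main}
Let $p$ be a highest path in any tensor product of KR crystals of type
$A^{(1)}_n$ or $D^{(1)}_n$, and let $S=\Phi(p)$. For every dominant integral
weight $\Lambda$ of level $N\ge1$ and every $0\le k\le L$,
\begin{equation}\label{eq:main}
\tau_\Lambda(S;\la_{[k]})=N\,\E(p_{[k]})-(\Lb,\beta(p_{[k]})).
\end{equation}
In particular, with $\tau_{k,d}=\tau_{\Lambda_d}(S;\la_{[k]})$, we have
$\E(p_{[k]})=\tau_{k,0}$ and
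\begin{equation}\label{eq:wt}
\wt p_k=s_k\varpi_{b_k}+\sum_{d=0}^n(\tau_{k,d}-\tau_{k-1,d})\,\alpha_d .
\end{equation}
\end{theorem}

The proof is given in Section \ref{subsec:proof}. For rows of type
$A^{(1)}_n$, the coordinates of \eqref{eq:wt} are the formula of
\cite[Theorem 2.1]{KSY1}, where our $\tau_{k,0}$ is called $\tau_{k,n+1}$.
More generally, \eqref{eq:wt} determines $p_k$ whenever its factor is
$B^{1,s}$, $B^{n,s}$ or $B^{b,1}$ in type $A^{(1)}_n$, or $B^{1,1}$,
$B^{n-1,1}$ or $B^{n,1}$ in type $D^{(1)}_n$. The other factors may be
arbitrary.

\begin{example}
In type $D^{(1)}_4$ take $p=1\ot2\ot\overline{2}\in(B^{1,1})^{\ot3}$. Then
\[
S=\{(1,1,0),(1,1,1),(2,1,0),(2,1,0),(3,1,0),(4,1,0)\}.
\]
The vectors $(\tau_{k,0},\ldots,\tau_{k,4})$ for $k=1,2,3$ are
\[
(0,0,0,0,0),\qquad(1,0,2,1,1),\qquad(3,1,4,2,2).
\]
Formula \eqref{eq:wt} gives $\wt p_3=\varpi_1-\theta$, the weight of
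$\overline{2}$. At $k=3$, $d=2$ the subset formula \eqref{eq:old} has the
value $2$, whereas $\tau_{3,2}-\tau_{3,0}=1$. The difference is
$\varphi_0(p)=1$, as Section \ref{sec:D} explains.
\end{example}

\section{Evaluation of $\tau_\Lambda$}\label{sec:eval}

For $\gamma\in Q$, the translation by $\gamma$ in the affine Weyl group lifts
to an invertible operator $t_\gamma$ on $V$ \cite[Chapters 3 and 6]{Kac}. It
sends a vector of classical weight $\mu$ and degree $D$ to one of classical
weight $\mu+N\gamma$ and degree $D+(\mu,\gamma)+\frac N2|\gamma|^2$. It
conjugates $E_a(z)$ to a nonzero multiple of $z^{-(\gamma,\alpha_a)}E_a(z)$.
The vector $t_\gamma v_\Lambda$ spans its weight space and has degree
\[
\Delta(\gamma)=(\Lb,\gamma)+\tfrac N2|\gamma|^2 .
\]

\begin{lemma}\label{le:ext}
Let $\gamma\in Q$.
\begin{enumerate}
\item A nonzero vector of classical weight $\Lb+\beta$ and degree $D$
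satisfies $D\ge\Delta(\gamma)-(N\gamma-\beta,\gamma)$.
\item $E^N_a[\Delta(\gamma+\alpha_a)-\Delta(\gamma)]\,t_\gamma v_\Lambda$ is a
nonzero multiple of $t_{\gamma+\alpha_a}v_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) says that the image of the vector under $t_{-\gamma}$ has
nonnegative degree.

For (2) it suffices to prove nonvanishing, and by conjugation we may take
$\gamma=0$. Put $h=(\Lb,\alpha_a)$, so that $0\le h\le N$ and
$\Delta(\alpha_a)=N+h$. We have $e_a[m]v_\Lambda=0$ for $m\ge0$, and
$e_a[-1]^jv_\Lambda\ne0$ exactly for $j\le N-h$. A sum of $N$ positive
integers equal to $N+h$ has at least $N-h$ terms equal to $1$, and if it has
exactly that many, the other terms equal $2$. Therefore
\[
E^N_a[N+h]v_\Lambda=\binom Nh\,e_a[-2]^h\,e_a[-1]^{N-h}v_\Lambda .
\]
For the $sl_2$ subalgebra with lowering operator $e_a[-2]$, the vector
$e_a[-1]^{N-h}v_\Lambda$ has weight $2N-(2N-h)=h$. By integrability it is not
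killed by $e_a[-2]^h$.
\end{proof}

\begin{proposition}\label{pr:stable}
If $S$ is stable for $\la$, then
$\tau_\Lambda(S;\la)=-Nc_\la(S)-(\Lb,\beta(S))$.
\end{proposition}

\begin{proof}
Put $\gamma_i=\alpha_{a_1}+\cdots+\alpha_{a_i}$. By Lemma \ref{le:ext}(2)
there is a trail with all $\nu_i=N$ and $D_i=\Delta(\gamma_i)$. By
\eqref{eq:abel} its score is the asserted value, which we call $X$. For an
arbitrary trail, Lemma \ref{le:ext}(1) gives
\[
D_i\ge\Delta(\gamma_i)-\sum_{j\le i}(N-\nu_j)(\alpha_{a_j},\gamma_i).
\]
Since $\sum_{i\ge j}(\ell_i-\ell_{i+1})(\alpha_{a_j},\gamma_i)
=\langle\sigma_j,S\rangle$, its score is at most
$X-\sum_j(N-\nu_j)\rb_j$. This is at most $X$ by stability.
\end{proof}

\begin{proposition}\label{pr:one}
If $N=1$, then \eqref{eq:one} holds for all $S$ and $\la$.
\end{proposition}

\begin{proof}
Fix $T=\{\sigma_i\mid\nu_i=1\}$ and put
$\gamma_i=\sum_{j\le i}\nu_j\alpha_{a_j}$. Lemma \ref{le:ext}(1) gives
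$D_i\ge\Delta(\gamma_i)$, and by (2) equality can be attained for all $i$ at
once. The best score for this $T$ is therefore $-c_\la(T)-(\Lb,\beta(T))$.
\end{proof}

\section{Invariance of $\tau_\Lambda$ under box removal}\label{sec:inv}

\subsection{Generating series}
Introduce variables $z_j,c_j$ $(1\le j\le M)$ and set
\begin{equation}\label{eq:xi}
\xi=\exp\bigl(c_ME_{a_M}(z_M)\bigr)\cdots\exp\bigl(c_1E_{a_1}(z_1)\bigr)v_\Lambda .
\end{equation}
The monomial $\prod_jc_j^{\nu_j}z_j^{m_j}$ occurs in $\xi$ exactly when
$(\nu_j,m_j)$ is a trail. Put $y_j=z_j/z_{j+1}$, with $z_{M+1}=1$. Since
$\prod z_j^{m_j}=\prod y_j^{D_j}$, the series $\xi$ lies in $V[[y]][c]$.

Give $z_j$ the value $\ell_j$ and $c_j$ the value $-\eta_j$, and extend
additively to monomials. For a series $f$ in $V[[y]][y^{-1},c^{\pm1}]$ or
$\C[[y]][y^{-1},c^{\pm1}]$, let $\val f$ be the least value of a monomial
occurring in $f$, with $\val0=+\infty$. The minimum exists because each $y_j$
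has nonnegative value. Then
\[
\val\xi=-\tau_\Lambda(S;\la).
\]
We shall use two properties of $\val$.
\begin{itemize}
\item[(V1)] It is not lowered by the operators $e_a[m]$,
$z_j\partial_{z_j}$, $c_j\partial_{c_j}$, or by multiplication by an element
of $\C[[y]]$. The value of a $y$-adically convergent sum is at least the
infimum of the values of its terms.
\item[(V2)] For $j\neq j'$, multiplication by $(z_j-z_{j'})^{\pm1}$ changes
$\val$ by exactly $\pm\min(\ell_j,\ell_{j'})$. Indeed $z_j-z_{j'}$ is a
monomial times a unit of $\C[[y]]$.
\end{itemize}

The currents $E_a(z)$ and $E_b(w)$ commute unless $a\sim b$. If $a\sim b$,
their commutator is $\sum_m(z/w)^m$ times the current of $[e_a,e_b]$ at $w$,
and the latter commutes with the modes of $E_b$. Hence
\begin{equation}\label{eq:loc}
(z-w)\,[E_a(z),E_b(w)^\nu]=0\qquad(a\sim b).
\end{equation}

\begin{lemma}\label{le:order}
$\tau_\Lambda(S;\la)$ does not depend on the numbering of strings of equal
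length.
\end{lemma}

\begin{proof}
Suppose $\ell_j=\ell_{j+1}$, and let $\xi'$ be \eqref{eq:xi} with the $j$th and
$(j+1)$th exponentials exchanged. By \eqref{eq:loc} and $E_a(z)^{N+1}=0$, the
formal series $(z_j-z_{j+1})^N\xi$ and $(z_j-z_{j+1})^N\xi'$ coincide. Apply
(V2) to each of them in its own numbering.
\end{proof}

\subsection{A linear relation}
The following operation is the operator $e_a^*$ of \cite{SS}, applied to an
arbitrary set of strings.

\begin{definition}\label{def:move}
Suppose that the least corigging $x$ among the strings of color $a$, computed
with $\la$, is negative. Let $\sigma$ be a shortest string of color $a$ with
corigging $x$. A {\em $\la$-move} shortens $\sigma$ by one and gives it the
corigging $x+1$, or deletes it if its length was one. All other strings keep
their riggings.
\end{definition}

\begin{proposition}\label{pr:inv}
If $S'$ is obtained from $S$ by a $\la$-move, then
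$\tau_\Lambda(S';\la')=\tau_\Lambda(S;\la')$ for every $\la'\le\la$.
\end{proposition}

\begin{proof}
Let $a,x,\sigma$ be as in Definition \ref{def:move}, and let $\ell$ be the
length of $\sigma$. By Lemma \ref{le:order} we may number $\sigma=\sigma_i$
last among the strings of length $\ell$. Throughout the proof, coriggings are
computed with $\la$, while scores and $\val$ are computed with $\la'$.

Put $\kappa=\la-\la'$. The function $\kappa^{(a)}$ is concave, and it is
linear on $[\ell-1,\ell]$ with some slope $h\in\Z_{\ge0}$. So the convex
function $\phi(y)=hy-\kappa^{(a)}(y)$ attains its minimum over $y\ge0$ on
$[\ell-1,\ell]$. This minimum is at most $\phi(0)=0$.

\smallskip
{\it Step 1: interpolation.}
For $0\le u\le1$, give $\sigma_i$ the length $\ell-u$ and the corigging $x+u$,
and leave the other strings and their riggings alone. Call the result $S_u$.
The numbering stays decreasing, so the set of trails does not change.

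We have $S_0=S$, and $S_1=S'$ if $\ell>1$. If $\ell=1$, then $i=M$, and at
$u=1$ the last string contributes $\nu_M(x+1)\le0$ to the score. Since
dropping the last pair of a trail gives a trail, we get
$\tau_\Lambda(S_1;\la')=\tau_\Lambda(S';\la')$ in this case too.

The phase of $\sigma_i$ for $\la'$ is
$x+u+\langle\sigma_i,S_u\rangle-\kappa^{(a)}(\ell-u)$. Its derivative in $u$
is $-\mu$, where
\[
\mu=(\alpha_a,\alpha_{a_1}+\cdots+\alpha_{a_{i-1}})+1-h .
\]
The score of a trail is thus an affine function of $u$ with slope
$m_i-\mu\nu_i$. It suffices to prove that, for each $0<u<1$,
\begin{equation}\label{eq:goal}
m_i=\mu\nu_i\quad\text{for every trail of maximal score.}
\end{equation}

Fix $0<u<1$ and work with $S_u$. Then $\ell_i$ differs from all other lengths.
The other strings of color $a$ have corigging at least $x+2u$ if they are
longer than $\sigma_i$, and at least $x+1$ if they are shorter. Hence
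\begin{equation}\label{eq:least}
\rb_i<0,\qquad \rb_i<\rb_j\quad(j\ne i,\ a_j=a).
\end{equation}

\smallskip
{\it Step 2: a residue identity.}
Let $A=\{j\mid a_j=a\}$, and put
\[
W(t)=t^{h-1}\prod_{j:\,a_j\sim a}(t-z_j),\qquad P(t)=W(t)E_a(t)\,\xi .
\]
By \eqref{eq:loc}, $W(t)E_a(t)$ commutes with every exponential in
\eqref{eq:xi}. Move it next to $v_\Lambda$. Since
$E_a(t)v_\Lambda\in tV[[t]]$ and $h\ge0$, we find
$P(t)=\sum_{m\ge0}P_mt^m$. Each $P_m$ is a finite sum of terms $e_a[m']\xi$
with coefficients in $\C[z]$, so $\val P_m\ge\val\xi$ by (V1).

Now move $W(t)E_a(t)$ next to the $j$th exponential, where $j\in A$. In that
position we may set $t=z_j$, before or after differentiating in $t$. This
gives
\begin{equation}\label{eq:Pz}
P(z_j)=W(z_j)\,\partial_{c_j}\xi,\qquad
P'(z_j)=W'(z_j)\,\partial_{c_j}\xi+W(z_j)\,c_j^{-1}\partial_{z_j}\xi .
\end{equation}
Consider the sum of residues
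\[
Z=\sum_{j\in A}\ \mathop{\rm Res}_{t=z_j}\frac{P(t)}{\prod_{j'\in A}(t-z_{j'})^2}.
\]
If $P(t)$ is replaced by $t^m$, this sum is a homogeneous polynomial in the
$z_j$ of degree $m+1-2|A|$, or zero. Summing over $m$ shows that
$\val Z\ge\val\xi$. On the other hand, put
$R_j(t)=W(t)\prod_{j'\in A\setminus\{j\}}(t-z_{j'})^{-2}$. Then \eqref{eq:Pz}
yields
\begin{equation}\label{eq:ward}
Z=\sum_{j\in A}\frac{R_j(z_j)}{c_jz_j}
\bigl(z_j\partial_{z_j}+\chi_j\,c_j\partial_{c_j}\bigr)\xi,
\qquad \chi_j=\frac{z_jR_j'(z_j)}{R_j(z_j)} .
\end{equation}

\smallskip
{\it Step 3: comparison of values.}
Explicitly,
\[
\chi_j=h-1-\sum_{j'\ne j}C_{aa_{j'}}\frac{z_j}{z_j-z_{j'}} ,
\]
so $\chi_j\in\C[[y]]$. As $\ell_i$ differs from all other lengths,
$z_i/(z_i-z_{j'})$ equals $1$ for $j'<i$ and $0$ for $j'>i$, up to terms of
positive value. Thus $\val(\chi_i+\mu)>0$.

By (V2) and \eqref{eq:defs}, multiplication by $R_j(z_j)/(c_jz_j)$ changes
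$\val$ by exactly
\[
h\ell_j+\la'^{(a)}(\ell_j)-r_{\sigma_j}-\langle\sigma_j,S_u\rangle
=\rb_j+\phi(\ell_j).
\]
By \eqref{eq:least} and the minimality of $\phi(\ell_i)$, this number for
$j=i$ is negative and strictly smaller than for any other $j\in A$. Solving
\eqref{eq:ward} for its $i$th term and using (V1), we obtain
$\val(z_i\partial_{z_i}+\chi_ic_i\partial_{c_i})\xi>\val\xi$. Therefore
\[
\val\bigl(z_i\partial_{z_i}-\mu\,c_i\partial_{c_i}\bigr)\xi>\val\xi .
\]
This operator multiplies the term of $\xi$ belonging to a trail by
$m_i-\mu\nu_i$. It must kill every term of least value, which is
\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{subsec:proof}
The KKR algorithm is built from the walks described in Appendix
\ref{app:kkr}.

\begin{lemma}\label{le:walk}
Let $S$ be stable for $\la$. A walk on $S$ that changes $\la$ into
$\tilde\la$ is a sequence of $\tilde\la$-moves.
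\end{lemma}

\begin{proof}
Let the walk visit the weights $\omega_0,\omega_1,\ldots$ and select strings
$\rho_1,\rho_2,\ldots$ of lengths $1=l_0\le l_1\le l_2\le\cdots$. Shorten the
selected strings in this order, making each one singular for $\tilde\la$ at
the moment it is shortened. We show that each step is a $\tilde\la$-move.

Suppose that $i$ steps have been made. A string already shortened is shorter
than $l_{i'}$ for every later step $i'$, so it stays singular to the end, as
the algorithm requires. For any other string $\rho$, let $j\le i$ be maximal
with $l_j\le\ell_\rho$. By \eqref{eq:defs}, its present corigging for
$\tilde\la$ is
\[
\rb_\rho-(\omega_j,\alpha_{a_\rho}),
\]
where $\rb_\rho\ge0$ is its original corigging for $\la$. Since $\omega_j$ is
a weight of a minuscule representation, this is at least $-1$. It equals $-1$
for $\rho=\rho_{i+1}$.

Suppose it equals $-1$ for a string $\rho$ strictly shorter than $\rho_{i+1}$.
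Then $\rho$ was singular, $(\omega_j,\alpha_{a_\rho})=1$ and
$l_j\le\ell_\rho<l_{j+1}$. This contradicts the choice of $\rho_{j+1}$. So
shortening $\rho_{i+1}$ is a $\tilde\la$-move with $x=-1$.
\end{proof}

\begin{proposition}\label{pr:cut}
Let $p$ be a highest path. For every $\la'\le\la_{[k]}$,
\[
\tau_\Lambda(\Phi(p);\la')=\tau_\Lambda(\Phi(p_{[k]});\la').
\]
\end{proposition}

\begin{proof}
The algorithm passes from $\Phi(p)$ to $\Phi(p_{[k]})$ by splittings, which do
not change the strings, and by walks. Every quantum space $\tilde\la$ met on
the way satisfies $\tilde\la\ge\la_{[k]}\ge\la'$. Apply Lemma \ref{le:walk}
and Proposition \ref{pr:inv}.
\end{proof}

Take $\la'=\la_{[k]}$. Since $\Phi(p_{[k]})$ is stable for $\la_{[k]}$,
Proposition \ref{pr:stable} together with (K1) and (K2) gives \eqref{eq:main}.
Multiply \eqref{eq:main} for $\Lambda=\Lambda_d$ by $\alpha_d$ and sum over
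$d$. The energy cancels, and we get
$\sum_d\tau_{k,d}\alpha_d=-\beta(p_{[k]})$. This proves \eqref{eq:wt} and
completes the proof of Theorem \ref{th:main}. \hfill$\square$

\section{Generalized energies for $D^{(1)}_n$}\label{sec:D}

In this section $\geh=D_n$ with $n\ge4$, and
$p\in B^{1,s_1}\ot\cdots\ot B^{1,s_L}$ is a highest path with $S=\Phi(p)$.
Note that $\varpi_2=\theta$.

\subsection{Statement and its reduction}
In \cite{KSY2}, an energy $\E_g(p)$ is attached to each of the piecewise
linear functions $g$ that enter the combinatorial $R$. On highest paths
$\E_{v_0}=\E$. The tau functions of that paper are
\[
\tau^{(d)}_k=\max_{T\subseteq S}\{-c_{\la_{[k]}}(T)-(\varpi_d,\beta(T))\}.
\]

\begin{theorem}\label{th:D}
Conjecture 5.3 of \cite{KSY2} holds. That is,
\begin{gather}
\tau^{(0)}_k=\E_{v_0}(p_{[k]}),\qquad
\tau^{(1)}_k=\E_{v_0^{\sigma_1}}(p_{[k]}),\label{eq:c1}\\
\tau^{(n-1)}_k=\E_{v^*_{n-1}}(p_{[k]}),\qquad
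\tau^{(n)}_k=\E_{v_{n-1}}(p_{[k]}),\label{eq:c2}\\
\tau^{(2)}_k=\E_{w_2}(p_{[k]})-\E_{v_0}(p_{[k]})+\varphi_0(p_{[k]}).\label{eq:c3}
\end{gather}
Moreover $\E_{w_d}(p_{[k]})=\tau_{k,d}$ for $2\le d\le n-2$.
\end{theorem}

We use the main theorem of \cite{KSY2} in the following form. For
$\zeta=(\zeta_1,\ldots,\zeta_n,\zb_n,\ldots,\zb_1)\in B^{1,s}$ put
\begin{gather*}
\gamma_{v_0}=s-\zeta_1+\zb_1,\qquad \gamma_{v_0^{\sigma_1}}=0,\qquad
\gamma_{w_d}=\gamma_{v_0}+\sum_{i=2}^d(\zeta_i-\zb_i),\\
\gamma_{v_{n-1}}=\zeta_2+\cdots+\zeta_n+\zb_1,\qquad
\gamma_{v^*_{n-1}}=\zeta_2+\cdots+\zeta_{n-1}+\zb_n+\zb_1 .
\end{gather*}
Then $\E_g(p)-\sum_j\gamma_g(p_j)$ has the same value for
$g=v_0,v_0^{\sigma_1},v^*_{n-1},v_{n-1}$, and twice that value for $g=w_d$.

Associate these five kinds of $g$ with the nodes $0,1,n-1,n$ and $d$,
respectively. If $g$ is associated with the node $d$, substitution shows that
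\[
N_d\gamma_{v_0}(\zeta)-\gamma_g(\zeta)=(\varpi_d,s\varpi_1-\wt\zeta).
\]
Hence $\E_g(p_{[k]})=N_d\E(p_{[k]})-(\varpi_d,\beta(p_{[k]}))$, which is
$\tau_{k,d}$ by Theorem \ref{th:main}. This proves the last assertion of
Theorem \ref{th:D}. With \eqref{eq:one} it also proves \eqref{eq:c1} and
\eqref{eq:c2}.

For \eqref{eq:c3}, observe that
$\tau^{(2)}_k=\tau_{\Lambda_0}(S;\la_{[k]}-[2,\infty])$. By Proposition
\ref{pr:cut} we may assume $k=L$. Write $\la=\la_{[L]}$. For $U\subseteq S$
and any quantum space $\kappa$ put
$\kappa(U)=\sum_{\sigma\in U}\kappa^{(a_\sigma)}(\ell_\sigma)$ and
$\rb(U)=\sum_{\sigma\in U}\rb_\sigma$. Substituting $T=S\setminus U$ in
\eqref{eq:one} and using (K2), we get
\begin{equation}\label{eq:compl}
\tau_{\Lambda_0}(S;\la-\kappa)=\E(p)-\kappa(S)
+\max_{U\subseteq S}\{\kappa(U)-\tfrac12\langle U,U\rangle-\rb(U)\}.
\end{equation}
For $\kappa=[2,\infty]$ the maximum is
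\[
G(p)=\max_{U\subseteq S}F(U),\qquad
F(U)=\sum_{j\ge1}\Bigl(1-\tfrac12|\beta_j(U)-\theta|^2\Bigr)-\rb(U),
\]
and $\E(p)-\kappa(S)=\E_{w_2}(p)-\E_{v_0}(p)$. So \eqref{eq:c3} reduces to the
following formula for the affine string function.

\begin{proposition}\label{pr:phi}
$G(p)=\varphi_0(p)$.
\end{proposition}

\subsection{Proof of Proposition \ref{pr:phi}}
We use the tensor product rule
\begin{equation}\label{eq:tensor}
\varphi_0(q\ot q')=\max\{\varphi_0(q'),\ \varphi_0(q)-(\theta,\wt q')\}.
\end{equation}
We also use the elementary inequality
\begin{equation}\label{eq:minus}
(\varpi_1,\gamma)\le\tfrac12|\gamma|^2\qquad(\gamma\in Q).
\end{equation}
In the standard coordinates, equality holds only for $\gamma=0$,
$\epsilon_1\pm\epsilon_i$ $(i>1)$ and $2\epsilon_1$. All of these are $\ge0$ in
the root order.

\smallskip
{\it Reduction to single boxes.}
Prefixing $u^{1,s}$ to a path does not change $G$, by (K4). It does not change
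$\varphi_0$ either, by \eqref{eq:tensor} and $\varphi_0(u^{1,s})=0$. Take
$m\ge s_1+\cdots+s_L$. All riggings of color $1$ in
$\Phi((u^{1,1})^{\ot m}\ot p)$ are at least $m$. By (K1) and (K4), this rigged
configuration is therefore also that of
$u^{1,s_1}\ot\cdots\ot u^{1,s_L}\ot q$ for a highest path
$q\in(B^{1,1})^{\ot m}$. By (K3) the two paths are related by the
combinatorial $R$, which preserves $\varphi_0$. Thus $G(p)=G(q)$ and
$\varphi_0(p)=\varphi_0(q)$, and we may assume that all $s_j=1$.

\smallskip
{\it Recursion.}
Both sides vanish on the empty path. Let $p=p'\ot p_L$. In $B^{1,1}$ we have
$\varphi_0(p_L)=\max\{0,-(\theta,\wt p_L)\}$. By \eqref{eq:tensor} and
induction, it suffices to prove
\begin{equation}\label{eq:rec}
G(p)=\max\{0,\ G(p')-(\theta,\wt p_L)\}.
\end{equation}

First apply \eqref{eq:compl} with $\kappa=[1,1]$. The maximum there is $0$ by
\eqref{eq:minus}, so Theorem \ref{th:main} gives
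$\E(p')=\E(p)-(\varpi_1,\beta_1(S))$. Next take $\kappa=[1,1]+[2,\infty]$. By
Proposition \ref{pr:cut}, the left side of \eqref{eq:compl} is then
$\E(p')-(\theta,\beta(p'))+G(p')$. Since $(\theta,\varpi_1)=1$, comparison of
the two sides gives
\[
G(p')-(\theta,\wt p_L)=\max_{U\subseteq S}\tilde F(U),\qquad
\tilde F(U)=F(U)+(\varpi_1,\beta_1(U)-\theta).
\]
We include the added term in the summand $j=1$. By \eqref{eq:minus}, every
summand of $F$ or $\tilde F$ is then at most $1$.

Call $U$ {\em good} if $\beta_j(U)=\theta$ for some $j$. In that case, let
$U^*$ be obtained by discarding the strings shorter than $j$. The first $j$
summands for $U^*$ equal $1$, and the later ones are unchanged. Hence $F(U)$
and $\tilde F(U)$ are at most $F(U^*)=\tilde F(U^*)$. So $F$ and $\tilde F$
have the same maximum over good subsets.

If $U$ is not good, then $F(U)\le0=F(\emptyset)$ and $\tilde F(U)\le1$.
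Suppose that $\tilde F(U)=1$. Then $\rb(U)=0$, the equality case of
\eqref{eq:minus} gives $\beta_1(U)\ge\theta$, and $\beta_j(U)-\theta$ is a root
for every $j\ge2$. Let $j$ be maximal with $\beta_j(U)\ge\theta$. Then
$\beta_{j+1}(U)<\theta$, because every root is positive or negative. Discard
from $U$ all strings shorter than $j$, and enough strings of length $j$ to
lower $\beta_j$ to $\theta$. The result is a good subset on which $F=j\ge1$.

It follows that $\max F=\max\{0,\max\tilde F\}$, which is \eqref{eq:rec}. This
proves Proposition \ref{pr:phi} and Theorem \ref{th:D}. \hfill$\square$

\section{Soliton solutions and other affine types}\label{sec:sol}

\subsection{Initial value problem}
In type $A^{(1)}_n$ or $D^{(1)}_n$, the time evolution $T^{b,l}$ is defined by
$u^{b,l}\ot p\simeq T^{b,l}(p)\ot q$ under the combinatorial $R$, where
$q\in B^{b,l}$. We impose no boundary condition at the right end.

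\begin{theorem}\label{th:ivp}
Let $p$ be a highest path with $S=\Phi(p)$. Put
$p'=T^{b'_t,l_t}\cdots T^{b'_1,l_1}(p)$ and $\kappa=\sum_i[b'_i,l_i]$. Then the
energy of $p'_{[k]}$ and the weight of $p'_k$ are given by Theorem
\ref{th:main} with
\[
\tau_{k,d}=\tau_{\Lambda_d}(S;\la_{[k]}-\kappa).
\]
\end{theorem}

\begin{proof}
The combinatorial $R$ carries $u^{b'_t,l_t}\ot\cdots\ot u^{b'_1,l_1}\ot p$ to a
highest path that begins with $p'$. By (K3) and (K4), its rigged configuration
is $S$ with each $r_\sigma$ raised by $\kappa^{(a_\sigma)}(\ell_\sigma)$. The
phases of this set for $\la_{[k]}$ are those of $S$ for $\la_{[k]}-\kappa$.
Apply Theorem \ref{th:main}.
\end{proof}

An arbitrary state becomes highest after enough factors $u^{b,1}$
$(1\le b\le n)$ are prefixed to it. So \eqref{eq:wt} applies to all states,
through the rigged configuration of the prolonged path.

\subsection{Other affine types}
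For the remaining nonexceptional types, $\Phi$ is constructed in \cite{OSS} by
embedding into an ambient type $A^{(1)}_{2n-1}$ or $D^{(1)}_{n+1}$. Each factor
$p_k$ is sent to a product $\hat p_k$ of one or two ambient factors. Each
string of $S=\Phi(p)$ is replaced by one or two rescaled copies, and the
resulting set $\hat S$ is $\Phi(\hat p_1\ot\cdots\ot\hat p_L)$. The embedding
acts on weights by an injective linear map, and it multiplies the energy by a
constant. Theorem \ref{th:main} therefore gives the following.

\begin{corollary}\label{co:fold}
For any tensor product of KR crystals of nonexceptional type, the energy of
$p_{[k]}$ and the weight of $p_k$ are fixed linear combinations of the ambient
tau functions $\tau_{\Lambda_d}(\hat S;\cdot)$ at the quantum spaces of
$\hat p_1\ot\cdots\ot\hat p_{k-1}$ and $\hat p_1\ot\cdots\ot\hat p_k$, plus,
for the weight, the maximal weight of the $k$th factor.
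\end{corollary}

For $C^{(1)}_n$, $A^{(2)}_{2n}$ and $D^{(2)}_{n+1}$ $(n\ge2)$ the ambient type
is $A^{(1)}_{2n-1}$, so the subset formula \eqref{eq:one} suffices. A row
$B^{1,s}$ is sent to a product of $B^{1,s}$ and $B^{2n-1,s}$. Both are free of
weight multiplicities, so for rows of these types \eqref{eq:wt} recovers the
whole path.

Finally, for $E^{(1)}_6$ and $E^{(1)}_7$ with all $\varpi_{b_j}$ minuscule, the
bijection of \cite{Scr} consists of steps (a) and (c) of Appendix
\ref{app:kkr}. The proof in Section \ref{subsec:proof} applies unchanged, with
$-c_{\la_{[k]}}(\Phi(p_{[k]}))$ in place of $\E(p_{[k]})$. Thus \eqref{eq:wt}
holds in these cases too.

\section{Summary}\label{sec:sum}

We have defined a tau function $\tau_\Lambda$ for every dominant affine weight
of positive level. It is easily evaluated on stable sets (Proposition
\ref{pr:stable}) and is invariant under the moves that make up the KKR
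algorithm (Proposition \ref{pr:inv}). These two facts identify it with the
generalized energy of an initial segment, for all KR crystals (Theorem
\ref{th:main} and Corollary \ref{co:fold}). They also lead to the conjecture
of \cite{KSY2} (Theorem \ref{th:D}) and to the weights of the evolved states
(Theorem \ref{th:ivp}).

Two questions remain open. For a factor with weight multiplicities, we have a
formula for the weight of $p_k$ but not for the individual entries of its
tableau. At level $N\ge2$, the trails are specified by a nonvanishing
condition in $V$, and we have no description of them as simple as the subsets
in \eqref{eq:one}.

\appendix
\section{KKR bijection}\label{app:kkr}

Let $S$ be a rigged configuration for $\la$, and let $\omega_0$ be a weight of
a minuscule representation. The {\em walk from $\omega_0$} is the following
procedure.

Put $l_0=1$. Given $\omega_{i-1}$ and $l_{i-1}$, consider the singular strings
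not yet selected that have length at least $l_{i-1}$ and a color $a$ with
$(\omega_{i-1},\alpha_a)=1$. If there is none, stop. Otherwise select a
shortest one, let $l_i$ be its length and $a$ its color, and put
$\omega_i=\omega_{i-1}-\alpha_a$. After stopping, replace $\la$ by
\[
\tilde\la=\la-\sum_a(\omega_0,\alpha_a)[a,1].
\]
Shorten each selected string by one, delete those of length zero, and make the
rest of them singular in the new configuration. Unselected strings keep their
riggings.

The rigged configuration $\Phi(p_{[k-1]})$ is obtained from $\Phi(p_{[k]})$ by
removing the summand $[b_k,s_k]$ of the quantum space, one column at a time
\cite{KSS,OSSS,OSS}. The steps are as follows, and each produces a rigged
configuration.
\begin{itemize}
\item[(a)] If $s>1$, split $[b,s]$ into $[b,s-1]+[b,1]$ without changing the
strings.
\item[(b)] For a column $[b,1]$ in type $A^{(1)}_n$, or with $b\le n-2$ in type
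$D^{(1)}_n$, perform the walk from $\varpi_b-\varpi_{b-1}$. This replaces
$[b,1]$ by $[b-1,1]$, or removes it if $b=1$.
\item[(c)] For a spin column $[b,1]$ in type $D^{(1)}_n$, perform the walk from
$\varpi_b$. This removes $[b,1]$.
\end{itemize}
Step (b) is the composite $\delta\circ\beta$ of \cite{OSSS}. There $\beta$ adds
a singular string of length one in each color $1,\ldots,b-1$ without changing
the vacancy numbers, and $\delta$ is the walk from $\varpi_1$. That walk first
deletes the added strings and then continues from $\varpi_b-\varpi_{b-1}$. The
form (c) of the spin step is due to \cite[Sections 3 and 8]{Scr}.

\end{document}
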